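\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[noend,ruled,noline,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LPF}{\mathsf{LPF}}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\Seeds}{\mathsf{Seeds}}
\newcommand{\Mark}{\textrm{MARK}}
\newcommand{\PP}{\mathcal{P}}
\def\dd{\mathinner{\ldotp\ldotp}}

\title{A Simple Linear Time Algorithm for Seeds Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seed of a word is a subword whose occurrences cover the word when they are allowed to overlap and to stick out at both ends.
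Kociumaka, Kubica, Radoszewski, Rytter, and Wale\'n proved that all seeds of a word over an integer alphabet can be computed in linear time, as a linear number of disjoint packages.
We give a short proof of this theorem.
It rests on one observation: the first gap in the covering by a subword $v$ follows either the leftmost occurrence of $v$, or an occurrence at which the longest previous factor has length between $|v|$ and $2|v|$.
Hence it suffices to inspect one family of windows of linear total length, common to all $v$.
The algorithm uses only suffix trees, two classic tables, and radix sort.
It needs no recursion, runs, squares, or weighted ancestor queries, and its analysis does not use the Periodicity Lemma.
\end{abstract}

\section{Introduction}
Covers and seeds describe words that are built from possibly overlapping copies of one pattern.
A word $v$ is a \emph{cover} of a word $u$ if every position of $u$ belongs to an occurrence of $v$~\cite{AE93}.
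A non-empty subword $v$ of $w$ is a \emph{seed} of $w$ if it is a cover of some word that contains $w$~\cite{IMP96}.
For instance, $\mathtt{aba}$ is a seed of $\mathtt{ababaabaab}$, because it is a cover of $\mathtt{ababaabaaba}$.

\paragraph{Previous results.}
Iliopoulos, Moore, and Park~\cite{IMP96} computed all seeds of a length-$n$ word in $\Oh(n\log n)$ time, and Smyth~\cite{Smyth00} asked whether linear time is possible.
Kociumaka et al.\ answered this question in~\cite{KKRRW12} and simplified their solution in~\cite{KKRRW20}.
The latter algorithm uses subword complexity to split seeds into long, medium, and short ones, and finds the short ones recursively in a compressed word.
Partial results are intersected in the suffix tree by means of offline weighted ancestor queries, which rely on the Gabow--Tarjan union-find structure.

A second linear-time algorithm, the simplest one known to us, is due to Radoszewski~\cite{Rad23}.
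It is not recursive.
It computes all runs and all distinct squares, inserts the halves of the squares into the suffix tree by weighted ancestor queries, and counts overlapping occurrences in traversals of this tree and of the tree of suffix links.
Seeds are then extracted from the resulting cover suffix tree as in~\cite{KPRRW15}, in the older representation of~\cite{IMP96}, which involves the reversed word.
That approach also yields partial covers, which we do not consider.

\paragraph{Our result.}
We give a new proof of the main theorem of~\cite{KKRRW20}, with the same assumptions and the same output.
For a word $w$ of length $n$, whose letters are integers bounded by $n^{\Oh(1)}$, we compute a package representation of the set $\Seeds(w)$ of its seeds in deterministic $\Oh(n)$ time (Theorem~\ref{thm:main}).
The only results that we use without proof are the linear-time constructions of the suffix tree, the border table, and the table of longest previous factors.

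\paragraph{Package Representation of Seeds.}
A word may have $\Theta(n^2)$ seeds, so they are reported in groups, as proposed in~\cite{KKRRW20}.
We number positions from $0$ and write $w[i\dd j)=w[i]\cdots w[j-1]$.
For $0\le i<j_1\le j_2\le n$, the set
\[\pack(i,j_1,j_2)=\{w[i\dd j) : j_1\le j\le j_2\}\]
is called a \emph{package}.
A \emph{package representation} of $\Seeds(w)$ is a list of triples whose packages form a partition of $\Seeds(w)$.

We view the fragment $w[i\dd j)$ as the \emph{cell} in row $i$ and column $j$ of a grid with rows $0,\ldots,n-1$ and columns $1,\ldots,n$.
A \emph{segment} is a set of consecutive cells in one row, and it is stored as three integers.
The algorithm crosses out $\Oh(n)$ segments so that exactly the leftmost occurrences of seeds remain.
The maximal remaining segments are the packages; see Fig.~\ref{fig:grid}.

\begin{figure}[t]
\[
\begin{array}{c|cccccccccc}
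j    & 1&2&3&4&5&6&7&8&9&10\\
B[j] & 0&0&1&2&3&1&2&3&1&2\\\hline
i=0 & \times&\times&\bullet&\times&\times&\times&\times&\bullet&\bullet&\bullet\\
i=1 & -&\circ&\times&\times&\times&\times&\times&\times&\bullet&\bullet\\
i=2 & -&-&-&-&-&\circ&\bullet&\bullet&\circ&\bullet\\
i=3 & -&-&-&-&-&\circ&\circ&\bullet&\circ&\circ
\end{array}
\]
\caption{\label{fig:grid}
The first rows of the grid for $w=\mathtt{ababaabaab}$, an example word from~\cite{KKRRW20}.
The symbols $-$, $\circ$, and $\times$ show the cells first crossed out in lines~\ref{ln:lpf}, \ref{ln:border}, and~\ref{ln:mark} of Algorithm~\ref{alg:main}, respectively.
Ten seeds ($\bullet$) remain, in six packages. No cell remains in the other rows.}
\end{figure}

\paragraph{Structure of the Paper.}
Section~\ref{sec:prelim} recalls the classic tools and characterizes seeds.
Section~\ref{sec:lpf} contains the combinatorial core, which selects the places of $w$ that have to be inspected.
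The algorithm is given in Section~\ref{sec:main}, and the operation that inspects a single place is implemented in Section~\ref{sec:mark}.

\paragraph{Our Techniques.}
The proof has two ingredients.
\begin{description}
\item{\sl Looking only at the first gap:}
Kociumaka et al.~\cite{KKRRW20} already used the fact that a repeated subword of length about $2|v|$ gives no new information about $v$.
This bounds the longest previous factor at the first gap from above.
We add a lower bound of the same order, so each place of $w$ is responsible for a single range of lengths.
This is what removes the recursion.
The places are found by a Lempel--Ziv factorization with halved steps.
Working around Lempel--Ziv cuts is a classic way of finding repetitions~\cite{Cro86,Main89,KK99}, and a variant of this factorization was used for seeds in~\cite{KKRRW12}.
\item{\sl Naming subwords by their leftmost occurrences:}
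A seed $v$ occurs within the first $2|v|$ letters of $w$.
We attach a prefix of $w$ to each inspected window, so that all windows report their findings in the same grid.
Combining the findings then amounts to sorting intervals.
\end{description}

\section{Preliminaries}\label{sec:prelim}
We work in the word RAM model and fix a word $w$ of length $n\ge 1$.
An occurrence of a subword is identified with its starting position.
A non-empty word $v$ \emph{overhangs} at position $q$ of a word $u$, where $0\le q\le |u|$, if $u[q\dd |u|)$ is a proper prefix of $v$.
In particular, $v$ always overhangs at $|u|$, and all its overhangs lie to the right of all its occurrences.

\subsection{Borders, Previous Factors, and Suffix Trees}
For $1\le j\le n$, let $B[j]$ be the length of the longest \emph{border} of $w[0\dd j)$, that is, of its longest proper prefix that is also its suffix.
For $0\le p<n$, let $\LPF[p]$ be the length of the \emph{longest previous factor} at $p$, that is, of the longest prefix of $w[p\dd n)$ that also occurs at a position smaller than $p$ (with $\LPF[0]=0$).
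Both tables can be computed in $\Oh(n)$ time; see~\cite{MP70} and~\cite{CI08}, respectively.
A fragment $w[i\dd j)$ is the leftmost occurrence of a non-empty word exactly when $j>i+\LPF[i]$.
Removing the last letter of a border, or the first letter of a previous factor, shows that
\begin{equation}\label{eq:mono}
B[j]\le B[j-1]+1 \qquad\text{and}\qquad p+\LPF[p]\ \text{ is non-decreasing in } p.
\end{equation}

The \emph{suffix tree} of a word $u$ is the compacted trie of all suffixes of $u$, in which every suffix, including the empty one, has an explicit node.
It has at most $2|u|$ edges and can be built in $\Oh(|u|)$ time if the letters are integers bounded by $|u|^{\Oh(1)}$~\cite{FFM00}.
Consider an edge whose upper and lower ends spell words of lengths $a$ and $b$.
The words \emph{on} this edge are the prefixes of the latter word with lengths in $(a,b]$; each non-empty subword of $u$ is on exactly one edge.
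A suffix is \emph{below} the edge if its node is the lower end or a descendant of it, and \emph{above} the edge if its node is the upper end or an ancestor of it.

\begin{observation}\label{obs:edge}
A word on an edge occurs in $u$ exactly at the starting positions of the suffixes below the edge.
It overhangs exactly at the starting positions of the suffixes above the edge.
\end{observation}

\subsection{Seeds: an Equivalent Characterization}
\begin{definition}
An occurrence $p$ of $v$ in $w$ is \emph{stranded} if $v$ neither occurs nor overhangs in $w$ at any position $q$ with $p<q\le p+|v|$.
\end{definition}

Since $v$ overhangs at $n$, a stranded occurrence satisfies $p+|v|<n$.
The next lemma is a form of a known characterization; the test with the border table comes from~\cite{Chr13,KKRRW20}.

\begin{lemma}\label{lem:char}
Let $w[i\dd j)$ be the leftmost occurrence of a non-empty word $v$. Then $B[j]<|v|$.
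Moreover, $v$ is a seed of $w$ if and only if $i\le B[j]$ and no occurrence of $v$ is stranded.
\end{lemma}
\begin{proof}
If $B[j]\ge |v|$, then the prefix $w[0\dd B[j])$ ends with $v$, which gives an earlier occurrence.

$(\Rightarrow)$
Let $v$ be a cover of a word containing $w$, indexed so that $w$ occupies positions $0,\ldots,n-1$.
If $i>0$, take a copy of $v$ that covers position $i-1$, and let $t-1$ be its last position, so that $i\le t<j$.
This copy starts at a negative position, because $i$ is the leftmost occurrence in $w$.
Thus $w[0\dd t)$ is a suffix of $v$, and $B[j]\ge t\ge i$.
Next, let $p$ be an occurrence with $p+|v|<n$.
A copy of $v$ that covers position $p+|v|$ starts in $(p,p+|v|]$, so $p$ is not stranded.

$(\Leftarrow)$
As $B[j]<|v|$, we can write $v=\alpha\cdot w[0\dd B[j])$.
Starting from $i$, we repeatedly move to the next position at which $v$ occurs or overhangs, until we reach an overhang $q$.
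Each move has length at most $|v|$.
Write $v=w[q\dd n)\cdot\beta$.
In the word $\alpha w\beta$, the prefix $v$ covers $\alpha$ and $w[0\dd i)$, and the copies of $v$ at the visited positions cover the rest.
\end{proof}

We call a subword $v$ \emph{early} if it occurs in $w$ at a position smaller than $|v|$.
By Lemma~\ref{lem:char}, every subword that passes the test $i\le B[j]$ is early.

\section{Relation between Seeds and Longest Previous Factors}\label{sec:lpf}
The difficulty lies in detecting stranded occurrences for all subwords at once.
It is enough to detect one of them for each subword, and we choose the leftmost one.

\begin{lemma}[\bf First Gap Lemma]\label{lem:gap}
Let $p$ be the leftmost stranded occurrence of $v$.
Then $p$ is the leftmost occurrence of $v$, or
\[|v|\le \LPF[p]<2|v|.\]
\end{lemma}
\begin{proof}
If $v$ occurs before $p$, then $\LPF[p]\ge |v|$.
Suppose that $\LPF[p]\ge 2|v|$, so that $w[p\dd p+2|v|)$ also occurs at some $p'<p$.
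In this word, $v$ occurs only as a prefix, because $p$ is stranded.
Hence $v$ occurs at $p'$ but not in $(p',p'+|v|]$.
It does not overhang there either, since $p'+2|v|\le n$.
Thus $p'$ is stranded, a contradiction.
\end{proof}

We shall look for stranded occurrences just before some selected cuts of $w$.

\begin{definition}
A \emph{probe} is a triple of integers $(x,y,r)$ with $0\le x<y<n$ and $r\ge 1$. Its \emph{size} is $y-x+r$.
The probe \emph{catches} a word $v$ if $|v|\le r$ and $v$ has a stranded occurrence $p$ with
\[x\le p<y\le p+|v|.\]
\end{definition}

To select the cuts, we parse $w$ as in the Lempel--Ziv factorization, but advance only by half of the longest previous factor.
Let $y_0=0$ and, as long as $y_k<n$, let
\[s_k=\left\lfloor \tfrac12\LPF[y_k]\right\rfloor+1,\qquad y_{k+1}=y_k+s_k.\]
Since $\LPF[y_k]\le n-y_k$, we have $s_k\le n-y_k$.
So the process stops at some $y_m=n$, and $s_0+\cdots+s_{m-1}=n$.
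We define
\[\PP=\{(y_k,\,y_{k+1},\,s_k+2s_{k+1}) : 0\le k\le m-2\}\ \cup\ \{(0,\,y,\,2y) : y<n \text{ is a power of two}\},\]
where $1$ counts as a power of two.
The sizes of the probes add up to at most $4n$ in the first set and to at most $6n$ in the second one.
The family $\PP$ is obtained from the $\LPF$ table in $\Oh(n)$ time.

\begin{lemma}[\bf Catching Lemma]\label{lem:catch}
Every early subword with a stranded occurrence is caught by a probe from $\PP$.
\end{lemma}
\begin{proof}
Let $v$ be such a subword, let $\ell=|v|$, and let $p$ be its leftmost stranded occurrence.
Recall that $p+\ell<n$. We consider the two cases of Lemma~\ref{lem:gap}.

If $p$ is the leftmost occurrence of $v$, then $p<\ell$.
Let $y$ be the largest power of two not exceeding $p+\ell$.
From $2y>p+\ell$ we get $y>p$ and $2y>\ell$, so the probe $(0,y,2y)$ catches $v$.

Otherwise, $\ell\le \LPF[p]<2\ell$. Choose $k$ with $y_k\le p<y_{k+1}$.
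By~\eqref{eq:mono} and the upper bound on $\LPF[p]$,
\[2y_k+\LPF[y_k]\ \le\ 2p+\LPF[p]\ <\ 2(p+\ell).\]
Hence $y_{k+1}\le p+\ell<n$, and in particular $k\le m-2$.
By the lower bound on $\LPF[p]$ and~\eqref{eq:mono},
\[p+\ell\ \le\ p+\LPF[p]\ \le\ y_{k+1}+\LPF[y_{k+1}]\ <\ y_{k+1}+2s_{k+1}.\]
As $y_{k+1}-p\le s_k$, this yields $\ell<s_k+2s_{k+1}$.
So the probe $(y_k,y_{k+1},s_k+2s_{k+1})$ catches $v$.
\end{proof}

\begin{example}
For $w=\mathtt{ababaabaab}$, we have $\LPF=(0,0,3,2,1,5,4,3,2,1)$, and the cuts $y_k$ are $0,1,2,4,5,8,10$.
The word $\mathtt{ab}$ occurs at $0,2,5,8$.
Its leftmost stranded occurrence is $p=2$, where $\LPF[p]=3$, and it is caught by the probe $(2,4,4)$.
\end{example}

\section{Main Algorithm}\label{sec:main}
Each probe is processed by the following operation.
\begin{description}
\item[$\Mark(x,y,r)$:] Returns a list of segments such that
\begin{enumerate}
\item[(a)] each of their cells is an occurrence of a word that has a stranded occurrence;
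\item[(b)] they contain the leftmost occurrence of every early subword caught by $(x,y,r)$.
\end{enumerate}
\end{description}
We prove the next lemma in Section~\ref{sec:mark}.

\begin{lemma}[\bf $\Mark$ Implementation]\label{lem:mark}
The operation $\Mark$ can be performed for all probes of $\PP$ in $\Oh(n)$ total time, with $\Oh(n)$ segments returned in total.
\end{lemma}

The cells that fail the border test also form few segments.

\begin{lemma}\label{lem:border}
The cells $(i,j)$ with $B[j]<i$ form at most $2n$ maximal segments, which can be listed in $\Oh(n)$ time.
\end{lemma}
\begin{proof}
Such a segment in row $i$ ends either in column $n$, or in a column $j-1$ with $B[j-1]<i\le B[j]$.
In the latter case, $i=B[j]$ by~\eqref{eq:mono}.
So there is at most one segment of the first kind per row and one of the second kind per column.

To list them, we scan the columns.
In column $1$ we open a segment in each row $i\ge1$.
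In column $j>1$ we close the segment of row $B[j]$ if $B[j]>B[j-1]$, and otherwise we open segments in the rows $i$ with $B[j]<i\le B[j-1]$.
At the end we close all open segments.
This takes constant time per column and per segment.
\end{proof}

\begin{algorithm}[ht]
\caption{Procedure $\textrm{SEEDS}(w)$}\label{alg:main}
\DontPrintSemicolon
\KwIn{A word $w$ of length $n$.}
\KwOut{A package representation of $\Seeds(w)$.}
Compute the tables $B$ and $\LPF$ and the family $\PP$\;
Cross out the cells $(i,j)$ with $j\le i+\LPF[i]$\label{ln:lpf}\;
Cross out the cells $(i,j)$ with $B[j]<i$\label{ln:border}\;
\lForEach{$(x,y,r)\in\PP$}{cross out the segments returned by $\Mark(x,y,r)$\label{ln:mark}}
\Return the maximal segments of remaining cells\;
\end{algorithm}

\begin{theorem}[\bf Main Result]\label{thm:main}
Let $w$ be a word of length $n$ over a polynomially bounded integer alphabet.
A package representation of $\Seeds(w)$ that consists of $\Oh(n)$ packages can be computed in $\Oh(n)$ time.
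So can a shortest seed and the number of seeds.
\end{theorem}
\begin{proof}
We run Algorithm~\ref{alg:main}.
After line~\ref{ln:lpf}, exactly one cell remains for each non-empty subword, namely its leftmost occurrence.
The cell of a seed survives lines~\ref{ln:border} and~\ref{ln:mark}, by Lemma~\ref{lem:char} and property~(a).
Conversely, suppose that the cell $(i,j)$ of a subword $v$ survives.
Then $i\le B[j]<|v|$, so $v$ is early.
If $v$ had a stranded occurrence, its cell would be crossed out in line~\ref{ln:mark}, by Lemma~\ref{lem:catch} and property~(b).
Hence $v$ is a seed by Lemma~\ref{lem:char}.
The returned segments are therefore packages that partition $\Seeds(w)$.

We do not store the grid, but only the list of crossed-out segments.
Line~\ref{ln:lpf} contributes at most one segment per row.
By Lemmas~\ref{lem:mark} and~\ref{lem:border}, the whole list has $\Oh(n)$ elements and is built in $\Oh(n)$ time.
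We radix sort it by row and first column.
Then we scan each row, keep the largest column crossed out so far, and report the gaps.
This gives $\Oh(n)$ packages in $\Oh(n)$ time.

Finally, a triple $(i,j_1,j_2)$ of the output represents $j_2-j_1+1$ seeds, the shortest of which is $w[i\dd j_1)$.
One pass over the output yields the number of seeds and a shortest one.
\end{proof}

\begin{remark}
The output also meets the bound of $3n$ packages proved in~\cite{KKRRW20}.
Let $v=w[i\dd j)$ be the shortest word of a returned package.
In at most $2n$ cases, $v$ is the shortest word without stranded occurrences on its edge of the suffix tree of $w$.
In the other cases, Observation~\ref{obs:edge} shows that $w[i\dd j-1)$ is also a leftmost occurrence of a word without stranded occurrences.
This word is not a seed, so $B[j-1]<i\le B[j]$.
Then $i=B[j]$, which happens for at most one package per column $j$.
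\end{remark}

\section{Implementation of the Operation $\Mark$}\label{sec:mark}
For a single probe, we only need the last occurrence of each subword before the cut $y$, and the next occurrence or overhang.
Both can be read from a small suffix tree.

\begin{proof}[Proof of Lemma~\ref{lem:mark}]
For a probe $(x,y,r)$, let $e=\min(n,y+2r)$ and
\[u\ =\ w[0\dd \min(n,2r))\ \#\ w[x\dd e),\]
where $\#$ is a new letter.
We call the last part of $u$ the \emph{window}, and we number its positions as in $w$.
Each suffix of $u$ that does not start with $\#$ is \emph{labelled} by the position of $w$ from which its first letter was copied.
The empty suffix has label $e$.

We build the suffix tree of $u$ and compute three values for each edge:
\begin{itemize}
\item $p$, the largest label in $[x,y)$ of a suffix of the window below the edge; if there is none, we skip the edge;
\item $q$, the smallest among the labels $\ge y$ of suffixes of the window below the edge and the label of the longest suffix above the edge;
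\item $i$, the smallest label of any suffix below the edge.
\end{itemize}
This takes one bottom-up and one top-down traversal.
If the words on the edge have lengths in $(a,b]$, we return the segment
\[\{(i,\,i+\ell)\ :\ a<\ell\le \min(b,\ r,\ q-p-1)\},\]
provided that it is non-empty.

\paragraph{Correctness of (a).}
Let $v$ be a word of length $\ell\le r$ on an edge that was not skipped.
It occurs in the window, so it does not contain $\#$.
Hence every suffix above the edge is a suffix of the window, and the label of every suffix below the edge is an occurrence of $v$ in $w$.
In particular, $w[i\dd i+\ell)=v$.
By Observation~\ref{obs:edge}, $p$ is the last occurrence of $v$ in the window before $y$, and $q$ is the first position after $p$ at which $v$ occurs or overhangs in the window.

At the positions in $(p,p+\ell]$, the word $v$ has the same occurrences and overhangs in the window as in $w$.
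Indeed, either the window is a suffix of $w$, or $p+2\ell<y+2r=e$ and a copy of $v$ at any of these positions fits into the window.
Consequently,
\begin{equation}\label{eq:test}
\text{the occurrence $p$ of $v$ is stranded}\iff \ell\le q-p-1.
\end{equation}
This proves~(a).

\paragraph{Correctness of (b).}
Let $v$ be an early subword of length $\ell$ that is caught by the probe, due to a stranded occurrence $p'$.
This occurrence lies in the window, because $x\le p'<y$ and $\ell\le r$, so the edge of $v$ is not skipped.
Since $y\le p'+\ell$, there is no occurrence of $v$ in $(p',y)$, and thus $p=p'$.
By~\eqref{eq:test}, the cell $(i,i+\ell)$ is returned.
As $v$ is early and $\ell\le r$, its leftmost occurrence in $w$ lies within the first $2r$ letters, and so it is present in the first part of $u$.
Hence $i$ is this occurrence.

\paragraph{Running time.}
We have $|u|\le y-x+4r+1$, so the words $u$ of all probes from $\PP$ have total length $\Oh(n)$.
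One radix sort of the pairs (index of the probe, letter) lets us replace the letters of each $u$ by their ranks in $u$.
After that, each probe takes $\Oh(|u|)$ time and returns at most $2|u|$ segments.
\end{proof}

\end{document}
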